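\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\title{A pre-trace inequality and the Weyl bound for $GL(2)$ $L$-functions in the depth aspect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Weyl bound for twists of a fixed newform by characters of prime power conductor $q$. The newform may be holomorphic or Maa\ss, of any level and central character. We regard it as a form of level about $q^{2/3}$ and apply the Cauchy--Schwarz inequality. What remains is one elementary character sum and a count of integers in an interval. The proof uses no Vorono\"i summation, no Farey dissection and no circle method.
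\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of a known subconvexity theorem. We first recall the problem and the existing approaches to it.

Fix a cuspidal newform $f$ and let $\chi$ be a primitive Dirichlet character modulo $q$. The convexity bound for the twisted $L$-function is
\[
	L(\tfrac12+it,\chi\otimes f)\ll_{f,\epsilon} \big(q(1+\abs{t})\big)^{\frac12+\epsilon},
\]
while the Lindel\"of conjecture predicts that $\frac12$ can be replaced by $0$. A bound with exponent $\frac13$ is said to be of Weyl strength. In the $t$-aspect the first such bound is due to Good \cite{Go82}. The depth aspect is the case $q=l^n$, with $l$ prime and $n$ large. Here Blomer and Mili\'cevi\'c \cite{BM15} proved
\begin{equation}
	L(\tfrac12+it,\chi\otimes f)\ll_{f,\epsilon}(1+\abs{t})^{\frac52}\,l^{\frac76}q^{\frac13+\epsilon} \label{eq:known}
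\end{equation}
for odd $l$ and $f$ of full level. They combine a $p$-adic Farey dissection, Vorono\"i summation, stationary phase at $l$ and at $\infty$, and a $p$-adic van der Corput estimate. Assing \cite[Theorem~1.1]{As18} extended \eqref{eq:known} to any level $N$ and any central character, for $(l,2N)=1$ and $n\geq5$, by developing a ramified Vorono\"i formula.

A second approach goes through the circle method, followed by Vorono\"i summation and two applications of Poisson summation. In this way Munshi and Singh \cite{MS19} obtained
\[
	L(\tfrac12+it,\chi\otimes f)\ll_{f,t,\epsilon} l^{\frac12(n-\lfloor n/3\rfloor)}q^{\epsilon}
\]
for square-free level. Gao, Luo and Qi \cite{GLQ23} used the Bessel delta method to allow any level coprime to the odd prime $l$, and they obtained the factor $(1+\abs{t})^{1/3+\epsilon}$. They treat holomorphic forms and remark that Maa\ss\ forms can be handled as well. For $q=l^3$ and holomorphic forms of full level, there is also a proof through a short second moment, due to Dasgupta \cite{Da23}.

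We will prove the following statement, which contains \cite[Theorem~1.1]{As18}.

\begin{theorem}\label{th:1}
Let $f$ be a holomorphic or Maa\ss\ cuspidal newform of level $N$, with any central character. Let $l\nmid N$ be a prime, let $n\geq 3$, and let $\chi$ be a primitive character modulo $q=l^n$. For all $t\in\R$ we have
\[
	L(\tfrac12+it,\chi\otimes f)\ll_f (1+\abs{t})\,l^{\frac13}q^{\frac13}(\log q)^{\frac32}.
\]
\end{theorem}

There is a companion estimate for smooth sums of the Hecke eigenvalues $\lambda(m)$ of $f$.

\begin{theorem}\label{th:2}
Keep the assumptions of Theorem~\ref{th:1}. Let $Z\geq1$, and let $F$ be smooth and supported in $[1,2]$, with $F^{(j)}\ll Z^j$ for $j=0,1,2$. For all $M\geq1$ we have
\[
	\sum_{m\geq 1}\lambda(m)\chi(m)F\left(\frac mM\right)\ll_f Z^{\frac32}M^{\frac12}\,l^{\frac13}q^{\frac13}(\log q)^{\frac32}.
\]
\end{theorem}

This contains \cite[Theorem~1.2]{As18}. Indeed, the representations considered there are the twists $\chi\otimes f$ with $n_l=2n$, up to an imaginary power of $\abs{\det}$ which can be absorbed into $F$. As in the proof given there, the constant depends on the untwisted form.

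Our contribution is the proof, and we claim no new exponent. It runs as follows. Up to a Gau\ss\ sum, the twist of $f$ by $\chi$ is a weighted sum of $q$ values of $f$ along a horocycle. We view $f$ as a bounded function on a covering of degree about $q^{2/3}$ and apply the Cauchy--Schwarz inequality on that covering. This removes $f$ in the very first step. Consequently the level, the central character and the archimedean type of $f$ cause no extra work, and we need neither the Rankin--Selberg method nor bounds towards the Ramanujan conjecture.

Several of the ideas come from earlier work. Enlarging the level goes back at least to Iwaniec \cite{Iw87}. The closest argument is that of Bykovski\u{\i} \cite{By96}, extended by Blomer and Harcos \cite{BH08}. They place $f$ in a family of level divisible by $q$ and reach the exponent $\frac38$ with an amplifier and a trace formula. Fouvry, Kowalski and Michel \cite{FKM15} adapted that method to general twists of prime modulus, and to twisted sums along horocycles. Their correlation sums under M\"obius transformations are relatives of our sum \eqref{eq:Xi}. We use a proper divisor of $q$ as the extra level, and no amplifier. This divisor, $l^{2\lfloor n/3\rfloor}$, is the conductor lowering modulus of \cite{MS19}. Finally, Lemma~\ref{lm:pretrace} is a form of the standard pre-trace inequality, familiar from the sup-norm problem \cite{IS95}. For the treatment of subconvexity through periods see \cite{Ve10}, and for its combination with the pre-trace inequality see \cite{Ne23}.

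We have made no effort in the $t$-aspect, where \cite{GLQ23} is stronger. It would be interesting to see whether an archimedean version of our argument recovers their hybrid bound.

\subsection{Notation and prerequisites}\label{sec:not}

We write $e(x)=e^{2\pi ix}$, and a bar over a residue class denotes its inverse. Implied constants may depend on $f$, but never on $l$, $n$, $\chi$ or $t$. Throughout we put
\[
	P=l^{\lfloor n/3\rfloor}\quad\text{and}\quad R=q/P^2,
\]
so that
\begin{equation}
	l\mid P,\qquad P\mid R,\qquad P^2\leq PR=\frac qP\leq l^{\frac23}q^{\frac23}. \label{eq:PR}
\end{equation}
Let $G=SL_2(\R)$, equipped with a fixed Haar measure, let $\Gamma=\Gamma_1(N)$, and set
\[
	u(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},\qquad a(y)=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix}.
\]
Note that $u(b)\in\Gamma$ for $b\in\Z$. Let $\phi$ be the usual lift of $f$ to $G$. It is smooth and left $\Gamma$-invariant, and it is bounded because $f$ is cuspidal. We use three standard facts.

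\begin{enumerate}
\item \textbf{The Fourier expansion.} We have
\[
	\phi(u(x)a(y))=\sum_{m\neq0}\rho(m,y)e(mx)
\]
with absolute convergence, and
\begin{equation}
	\rho(m,y)=\frac{\lambda(m)}{\sqrt m}W(my)\quad\text{for }m\geq1. \label{eq:fourier}
\end{equation}
Here $W(y)=y^{k/2}e^{-2\pi y}$ if $f$ is holomorphic of weight $k$. If $f$ is a Maa\ss\ form of weight $k\in\{0,1\}$ and spectral parameter $\nu$, then $W(y)$ is the Whittaker function $W_{k/2,i\nu}(4\pi y)$; see \cite[Sections~4--6]{DFI02}. In both cases $W$ is smooth and does not vanish for large $y$. We fix $y_0>0$ such that $W$ has no zero in $[y_0,2y_0]$.

\item \textbf{The mean value property.} There is a function $\eta\in C_c^\infty(G)$, depending only on $f$, such that
\begin{equation}
	\phi(g)=\int_G\phi(gw)\eta(w)\,dw\quad\text{for all }g\in G. \label{eq:mean}
\end{equation}
Such an $\eta$ exists for every smooth eigenfunction of the Casimir operator which transforms on the right by a character of $SO_2(\R)$. See \cite[Theorem~1]{HC66} or \cite[Theorem~2.14]{Bo97}.

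\item \textbf{The approximate functional equation.} Since $l\nmid N$, the twist $\chi\otimes f$ is a newform of level $Nq^2$ with Hecke eigenvalues $\lambda(m)\chi(m)$. Its $L$-function is entire and of polynomial growth in vertical strips. With $T=1+\abs{t}$ we have
\begin{equation}
	\abs{L(\tfrac12+it,\chi\otimes f)}\leq 2\,\bigg\vert\sum_{m\geq1}\frac{\lambda(m)\chi(m)}{m^{1/2+it}}V(m)\bigg\vert, \label{eq:afe}
\end{equation}
where $V$ is a smooth function, depending on $f$, $\chi$ and $t$, such that
\[
	\abs{V(x)}+\abs{xV'(x)}\ll\Big(1+\frac{x}{qT}\Big)^{-2}.
\]
See \cite{Ha02}, and also \cite[Theorem~5.3 and Proposition~5.4]{IK04}.
\end{enumerate}

\section{A pre-trace inequality}

For $x\in\R$ and $y>0$ we consider
\[
	S(x,y)=\sum_{h=1}^{q}\overline{\chi}(h)\,\phi\Big(u\Big(x+\frac hq\Big)a(y)\Big).
\]
Since $\chi$ is primitive, the Fourier expansion gives
\begin{equation}
	S(x,y)=\tau(\overline\chi)\sum_{m\neq0}\chi(m)\rho(m,y)e(mx), \label{eq:twist}
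\end{equation}
where the Gau\ss\ sum $\tau(\overline\chi)$ has absolute value $q^{1/2}$. In this section we bound $S(x,y)$ by an expression which contains no automorphic form. The result is Proposition~\ref{pr:pretrace}, at the end of the section.

With $\eta$ as in \eqref{eq:mean} we define
\[
	\K(g)=\int_G\eta(w)\overline{\eta(gw)}\,dw.
\]
This is a bounded function of compact support which depends only on $f$.

\begin{lemma}\label{lm:pretrace}
Let $\Gamma'$ be a subgroup of finite index in $\Gamma$. Let $\psi$ be a bounded continuous function on $\Gamma'\backslash G$ which satisfies \eqref{eq:mean} in place of $\phi$. For any finite collection of points $g_h\in G$ and numbers $c_h\in\C$ we have
\[
	\Big\vert\sum_hc_h\psi(g_h)\Big\vert^2\leq\Vert\psi\Vert_\infty^2\vol(\Gamma'\backslash G)\sum_{h,h'}c_h\overline{c_{h'}}\sum_{\gamma\in\Gamma'}\K(g_{h'}^{-1}\gamma g_h).
\]
\end{lemma}
\begin{proof}
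Put $\Psi(g)=\sum_hc_h\sum_{\gamma\in\Gamma'}\eta(g_h^{-1}\gamma g)$. For any continuous function $\Phi$ on $\Gamma'\backslash G$, unfolding gives
\[
	\int_{\Gamma'\backslash G}\Phi(g)\Psi(g)\,dg=\sum_hc_h\int_G\Phi(g_hw)\eta(w)\,dw.
\]
For $\Phi=\psi$ the right hand side is $\sum_hc_h\psi(g_h)$. For $\Phi=\overline\Psi$ it is the sum over $h$, $h'$ and $\gamma$ in the statement, which therefore equals $\Vert\Psi\Vert_2^2$. Now apply the Cauchy--Schwarz inequality to $\int\psi\Psi$.
\end{proof}

\subsection{Choosing the group and the points}

We take
\[
	\Gamma'=\left\{\begin{pmatrix}A&B\\C&D\end{pmatrix}\in\Gamma\colon P^2\mid B\right\}\quad\text{and}\quad\psi(g)=\phi(a(P^{-2})g).
\]
The condition $P^2\mid B$ defines a subgroup of index $P^2(1+l^{-1})$ in $SL_2(\Z)$, so that $\vol(\Gamma'\backslash G)\ll P^2$. The identity
\[
	a(P^{-2})\begin{pmatrix}A&B\\C&D\end{pmatrix}a(P^2)=\begin{pmatrix}A&B/P^2\\P^2C&D\end{pmatrix}
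\]
shows that $\psi$ is left $\Gamma'$-invariant. As a left translate of $\phi$, it satisfies \eqref{eq:mean} and $\Vert\psi\Vert_\infty=\Vert\phi\Vert_\infty$. For $1\leq h\leq q$ we choose
\begin{equation}
	c_h=\overline\chi(h)\quad\text{and}\quad g_h=u\Big(P^2x+\frac hR\Big)a(Y),\quad\text{where }Y=P^2y. \label{eq:points}
\end{equation}
Then $a(P^{-2})g_h=u(x+h/q)a(y)$, and hence $\sum_hc_h\psi(g_h)=S(x,y)$.

\subsection{Rearranging the geometric side}

Write $h=r+Rb$ and $h'=r'+Rb'$, with $1\leq r,r'\leq R$ and $0\leq b,b'<P^2$. Since $g_{r+Rb}=u(b)g_r$, we have
\[
	g_{h'}^{-1}\gamma g_h=g_{r'}^{-1}\sigma g_r\quad\text{for}\quad\sigma=u(-b')\gamma u(b)\in\Gamma.
\]
We sum over $\sigma$ instead of $\gamma$. The advantage is that the argument of $\K$ then no longer involves $b$ and $b'$.

From now on $\sigma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$. For given $b$ and $b'$, a matrix $\sigma\in\Gamma$ occurs, exactly once, if and only if $u(b')\sigma u(-b)\in\Gamma'$. Computing the upper right entry, we see that this means
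\[
	b'(D-Cb)\equiv Ab-B\pmod{P^2}.
\]
Because $A(D-Cb)+C(Ab-B)=1$, there is no solution $b'$ if $l\mid D-Cb$. Otherwise there is exactly one, namely
\[
	b'\equiv\mu_\sigma(b):=(Ab-B)\overline{(D-Cb)}\pmod{P^2}.
\]
Thus the sum over $b$ and $b'$ becomes the complete character sum
\begin{equation}
	\Xi(r,r',\sigma)=\sum_{\substack{b\bmod P^2\\ l\nmid D-Cb}}\overline\chi(r+Rb)\,\chi(r'+R\mu_\sigma(b)). \label{eq:Xi}
\end{equation}
It is well defined because $RP^2=q$.

\subsection{Summary}

Inserting the last two subsections into Lemma~\ref{lm:pretrace} and taking absolute values, we obtain the following.

\begin{prop}\label{pr:pretrace}
Let $x\in\R$ and $y>0$, and define $g_r$ by \eqref{eq:points}. Then
\[
	\abs{S(x,y)}^2\ll P^2\sum_{1\leq r,r'\leq R}\ \sum_{\substack{\sigma\in\Gamma\\ \K(g_{r'}^{-1}\sigma g_r)\neq0}}\abs{\Xi(r,r',\sigma)}.
\]
\end{prop}

\section{Application to the twisted $L$-function}

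In this section we estimate the right hand side of Proposition~\ref{pr:pretrace} and deduce both theorems.

\subsection{Sketch of proof}

Suppose that $3\mid n$ and $t=0$, so that $P=R=q^{1/3}$. The critical height is $y=1/q$, which corresponds to sums of length $q$. There are $O(R)$ terms in Proposition~\ref{pr:pretrace} with $C=0$, and each has size at most $P^2$. There are $O(R^2)$ further terms. For these $\Xi$ typically has square root cancellation, which means size $P$. So, up to logarithms,
\[
	\abs{S(x,y)}^2\ll P^2(RP^2+R^2P)\ll q^{\frac53}.
\]
Taking the square root and dividing by the Gau\ss\ sum in \eqref{eq:twist} leaves $q^{1/3}$. We now give the details.

\subsection{Bounding the character sums}

We use the usual splitting of a sum to a square modulus, as in \cite[Section~12.3]{IK04}.

\begin{lemma}\label{lm:char}
We have $\abs{\Xi(r,r',\sigma)}\leq4P\gcd(C,P)$. If $C=0$, then $\Xi(r,r',\sigma)$ vanishes unless $r'\equiv r\pmod P$.
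\end{lemma}
\begin{proof}
Since $l\mid R$, the sum vanishes if $l\mid rr'$. So assume that $l\nmid rr'$. As $RP=q/P$ and $q\mid(RP)^2$, the map $v\mapsto\chi(1+RPv)$ is an additive character modulo $P$, say $e(\xi v/P)$. It is non-trivial at $v=P/l$ because $\chi$ is primitive, and so $l\nmid\xi$. It follows that
\begin{equation}
	\chi(h+RPv)=\chi(h)\,e\Big(\frac{\xi\overline hv}{P}\Big)\quad\text{for }l\nmid h. \label{eq:linear}
\end{equation}
Next, $AD-BC=1$ implies
\[
	\mu_\sigma(b_1)-\mu_\sigma(b)\equiv(b_1-b)\,\overline{(D-Cb_1)(D-Cb)}\pmod{P^2}.
\]
In particular,
\[
	\mu_\sigma(b+Pv)\equiv\mu_\sigma(b)+Pv\,\overline{(D-Cb)^2}\pmod{P^2}.
\]
Write the variable in \eqref{eq:Xi} as $b+Pv$ with $0\leq b,v<P$. Using \eqref{eq:linear} twice, together with $P\mid R$, we obtain
\begin{align*}
	\abs{\Xi(r,r',\sigma)}&\leq\sum_{\substack{b\bmod P\\ l\nmid D-Cb}}\bigg\vert\sum_{v\bmod P}e\Big(\frac{\xi v}{P}\big(\overline{r'(D-Cb)^2}-\overline r\big)\Big)\bigg\vert\\
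	&=P\cdot\#\{b\bmod P\colon r'(D-Cb)^2\equiv r\ (\mathrm{mod}\ P)\}.
\end{align*}
A unit modulo a prime power has at most four square roots, and $D-Cb$ takes each value modulo $P$ at most $\gcd(C,P)$ times. This proves the bound. If $C=0$, then $D=\pm1$ and the congruence reads $r'\equiv r\pmod P$.
\end{proof}

\subsection{Counting the matrices}

\begin{lemma}\label{lm:count}
Fix $r$ and $C$. Consider the pairs $(r',\sigma)$ such that $1\leq r'\leq R$, the matrix $\sigma\in\Gamma$ has lower left entry $C$, and $\K(g_{r'}^{-1}\sigma g_r)\neq0$. There are none unless $\abs{C}\ll1/Y$. Their number is $O(1+RY)$, and $O(1+RY/P)$ of them satisfy $r'\equiv r\pmod P$.
\end{lemma}
\begin{proof}
Let $z=g_ri$, a point of the upper half plane with imaginary part $Y$. Since $\K$ has compact support, the point
\[
	g_{r'}^{-1}\sigma g_ri=\frac{\sigma z-P^2x-r'/R}{Y}
\]
lies in a fixed compact subset of the upper half plane. Its imaginary part is $\abs{Cz+D}^{-2}$, so that $\abs{Cz+D}\ll1$. Hence $\abs{C}Y\ll1$, and there are $O(1)$ possibilities for $D$.

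Fix $D$ as well. The matrices in $\Gamma$ with bottom row $(C,D)$, if there are any, are $\sigma=u(-j)\sigma_0$ for one fixed $\sigma_0$ and $j\in\Z$. The bound for the real part now reads
\[
	\abs{\Re(\sigma_0z)-P^2x-\frac{r'+Rj}{R}}\ll Y.
\]
So the integer $r'+Rj$ lies in a fixed interval of length $O(RY)$. This integer determines both $r'$ and $j$, and it is congruent to $r'$ modulo $P$. Both counts follow.
\end{proof}

This yields our main estimate.

\begin{prop}\label{pr:main}
For $x\in\R$ and $0<y\leq P^{-2}$ we have
\[
	\abs{S(x,y)}^2\ll\frac{nq}{P}\Big(q+\frac1y\Big).
\]
\end{prop}
\begin{proof}
We insert Lemmas~\ref{lm:char} and~\ref{lm:count} into Proposition~\ref{pr:pretrace}. Recall that $P^2R=q$ and $Y=P^2y\leq1$. By \eqref{eq:PR}, the terms with $C=0$ contribute
\[
	\ll P^2\cdot R\Big(1+\frac{RY}{P}\Big)\cdot P^2=q(P^2+PRY)\leq\frac{2q^2}{P}.
\]
For every $X>0$ we have
\[
	\sum_{1\leq C\leq X}\gcd(C,P)\leq\sum_{d\mid P}d\cdot\frac Xd\leq nX.
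\]
Therefore the terms with $C\neq0$ contribute
\[
	\ll P^2\cdot R(1+RY)\cdot P\cdot\frac nY=nq\Big(\frac PY+PR\Big)=\frac{nq}{P}\Big(\frac1y+q\Big). \qedhere
\]
\end{proof}

\subsection{Passing to the $L$-function}

Proposition~\ref{pr:main} is uniform in $x$, so we can insert any smooth weight by Fourier inversion.

\begin{lemma}\label{lm:smooth}
Let $T\geq1$, and let $H$ be smooth and supported in $[1,2]$, with $\abs{H}\leq1$ and $\abs{H'}\leq T$. For all $M>0$ we have
\[
	\Sigma:=\sum_{m\geq1}\frac{\lambda(m)\chi(m)}{\sqrt m}H\Big(\frac mM\Big)\ll\Big(\frac{nT(q+M)}{P}\Big)^{\frac12}.
\]
\end{lemma}
\begin{proof}
Put $y=y_0/M$. Define $J(s)=H(s)/W(y_0s)$ for $s\in[1,2]$, and $J(s)=0$ for all other real $s$. Then $J$ is smooth, with $J\ll1$ and $J'\ll T$. By \eqref{eq:fourier},
\[
	\Sigma=\sum_{m\neq0}\chi(m)\rho(m,y)J\Big(\frac mM\Big).
\]

First suppose that $y>P^{-2}$, so that $M\ll P^2\leq q/P$. The sum has at most $2M$ non-zero terms, and Parseval's identity gives $\sum_m\abs{\rho(m,y)}^2\leq\Vert\phi\Vert_\infty^2$. Hence $\Sigma\ll M^{1/2}\ll(q/P)^{1/2}$, which is enough.

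Now suppose that $y\leq P^{-2}$. Writing $J(s)=\int_\R\widehat J(v)e(vs)\,dv$ and using \eqref{eq:twist}, we get
\[
	\Sigma=\frac1{\tau(\overline\chi)}\int_\R\widehat J(v)\,S\Big(\frac vM,y\Big)\,dv.
\]
By the Cauchy--Schwarz inequality and Plancherel's theorem,
\[
	\Big(\int_\R\vert\widehat J(v)\vert\,dv\Big)^2\leq\int_\R\frac{dv}{T^2+v^2}\int_\R(T^2+v^2)\vert\widehat J(v)\vert^2\,dv\ll T.
\]
The claim follows from Proposition~\ref{pr:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:1}]
Let $T=1+\abs{t}$. Fix a smooth function $U$ supported in $[1,2]$ such that $\sum_MU(m/M)=1$ for $m\geq1$, where $M$ runs over the numbers $2^{j/2}$ with $j\geq-1$. Insert this into \eqref{eq:afe}. The piece belonging to $M$ has the weight $s\mapsto(Ms)^{-it}V(Ms)U(s)$. This is a constant of size $O((1+M/(qT))^{-2})$ times a function $H$ as in Lemma~\ref{lm:smooth}. Thus
\begin{align*}
	L(\tfrac12+it,\chi\otimes f)&\ll\Big(\frac{nT}{P}\Big)^{\frac12}\sum_M(q+M)^{\frac12}\Big(1+\frac M{qT}\Big)^{-2}\\
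	&\ll\Big(\frac{nTq}{P}\Big)^{\frac12}\big(\log q+T^{\frac12}\big),
\end{align*}
where the two terms come from $M\leq q$ and $M>q$. We conclude using $n\ll\log q$ and \eqref{eq:PR}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
Let $\widetilde F(t)=\int_0^\infty F(x)x^{-1/2+it}\,dx$. By Mellin inversion and a shift of the contour to the critical line, the sum in question equals
\[
	\frac1{2\pi}\int_\R L(\tfrac12+it,\chi\otimes f)\,\widetilde F(t)\,M^{\frac12+it}\,dt.
\]
Plancherel's theorem, applied to $v\mapsto e^{v/2}F(e^v)$ and its second derivative, gives $\int_\R(Z+\abs{t})^4\vert\widetilde F(t)\vert^2\,dt\ll Z^4$. Therefore
\[
	\int_\R(1+\abs{t})\vert\widetilde F(t)\vert\,dt\ll Z^2\Big(\int_\R\frac{dt}{(Z+\abs{t})^2}\Big)^{\frac12}\ll Z^{\frac32},
\]
and the result follows from Theorem~\ref{th:1}.
\end{proof}

\end{document}
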